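\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\saw}{saw}

\begin{document}
\title[Random paired tent maps]{Sharp asymptotics for the Lyapunov spectrum of random paired tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transfer operator cocycles of paired tent maps whose two halves exchange mass at rates $\ep a(\omega)$ and $\ep b(\omega)$. Put $k=\log_2(1/\ep)$. For every ergodic driving we compute the second Lyapunov exponent up to $O(\ep^2)$. It contains a term asymptotic to $-2k\ep^2\int a\int b$, which the two-state Markov chain approximation misses. We also determine the largest possible value of the third exponent, up to $O(k^{-2}\log k)$. Finally, for a class of drivings that includes i.i.d.\ leakage with continuous densities, we show that each fixed exponent after the second equals $-\log2+(\log k-\log\log k+O(1))/(2k)$. For these drivings the number of exceptional exponents tends to infinity as $\ep\to0$.
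\end{abstract}

\maketitle

\section{Introduction}
In a metastable system, mass mixes quickly inside each of several regions and moves only slowly between them. For a single expanding map, the slow exchange appears as an eigenvalue of the transfer operator close to one. Its first order asymptotics, and the related approximation by a finite Markov chain, are studied in \cite{KL,GHW,DW}. When the map is driven by a stationary process, Lyapunov exponents of the transfer operator cocycle take the place of eigenvalues \cite{FLQ}. The second exponent then measures the exchange between regions, and the later ones measure the relaxation within them.

Paired tent maps are a basic model for this situation. They were introduced by Horan \cite{H1}, who bounded the second exponent using cones. For leakage of size $\ep$, Gonz\'alez-Tokman and Quas \cite{GTQ} proved that the top two exponents are simple, that $\lambda_1^\ep=0$, and that, with $k=\log_2(1/\ep)$,
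\begin{equation}\label{eq:old}
\lambda_2^\ep=-\ep\int(a+b)\,d\PP+O(k\ep^2),\qquad
\lambda_3^\ep\le-\log2+O\Big(\frac{\log k}k\Big).
\end{equation}
Their argument gives $(\log k+O(1))/k$ for the last term. Later work treats limiting invariant densities, coherent structures and jump processes for wider classes of random metastable maps \cite{GP1,GP2,MV}, and multiplicative ergodic theorems on BV \cite{Z}. To our knowledge, neither estimate in \eqref{eq:old} has been sharpened, and no exceptional exponent beyond the second has been exhibited for non-periodic driving of these maps.

This paper resolves both error terms in \eqref{eq:old}. For every ergodic driving we find the coefficient of $k\ep^2$ in $\lambda_2^\ep$; it is non-zero whenever both halves leak. We then give an upper bound for $\lambda_3^\ep$ which, for each small $\ep$, is attained by some driving up to an error $O(k^{-2}\log k)$. That extremal driving is constant, so it says little about random systems. Our last result therefore concerns leakage with a density. In that case we prove matching upper and lower bounds for each fixed exponent $\lambda_j^\ep$, $j\ge3$. These exponents exceed $-\log2$ by asymptotically half of the extremal amount.

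There are deterministic precedents for the logarithmic term. Horan \cite{H2} computed the characteristic polynomials for a sequence of symmetric Markov paired tent maps, and for those maps the term can be read off from his polynomials. Dettmann \cite{D} found a term $h^2\log h$ in the escape rate through a hole of size $h$ at a fixed point.

Our proofs follow the jumps of a density along the orbits of the turning points, as in kneading theory \cite{MT} and the saltus decomposition \cite{B}. The underlying mechanism is the one identified in \cite{GTQ}: mass that has leaked cannot leak again for about $k$ steps. We encode this in a weight on the jumps. For the lower bounds we run the dual cocycle backwards in time. Each step then evaluates a Rademacher series at a fresh random point, and the coefficients of the series are the outcomes of earlier steps. The resulting recursion resembles the random infinite Fibonacci sequences of Goldsheid and Zeitouni \cite{GZ}, whose results we do not use.

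Stationarity enters Section~\ref{s:proof} only through ergodic theorems, so the bound on the third exponent holds along every sequence of parameters. We do not identify the bounded term in Theorem~\ref{thm:random}, and all our results concern small $\ep$.

\section{Notation and main results}
Let $J=[-1,1]$, $J^+=[0,1]$ and $J^-=[-1,0]$. For $\alpha,\beta\in[0,1]$, the \emph{paired tent map} $T_{\alpha,\beta}\colon J\to J$ fixes $0$ and is otherwise given by
\[
T_{\alpha,\beta}(x)=\begin{cases}
-\alpha+2(1+\alpha)|x-\frac12|,&0<x\le1,\\
\beta-2(1+\beta)|x+\frac12|,&-1\le x<0.
\end{cases}
\]
Throughout, $\sigma$ is an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\PP)$, and $a,b\colon\Omega\to[0,1]$ are measurable, with means $\bar a$ and $\bar b$. We write $\LL^\ep_\omega$ for the Perron--Frobenius operator of $T_{\ep a(\omega),\ep b(\omega)}$. It acts on the space $\BV$ of real functions of bounded variation on $J$, modulo null sets, with its usual norm. As in \cite{GTQ}, the Lyapunov exponents, repeated according to multiplicity, are
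\begin{equation}\label{eq:lexp}
\lambda_j^\ep(\omega)=\sup_{\dim V=j}\ \inf_{f\in V\setminus\{0\}}\ \limsup_{n\to\infty}\frac1n\log
\|\LL^\ep_{\sigma^{n-1}\omega}\cdots\LL^\ep_\omega f\|.
\end{equation}
Put $k=\log_2(1/\ep)$, and let $\gamma_k$ be the positive solution of $\gamma e^{k\gamma}=\frac23$. Thus
\[
\gamma_k=\frac{\log k-\log\log k+\log\frac23+o(1)}k .
\]

\begin{thm}\label{thm:main}
Suppose $\bar a+\bar b>0$. For all sufficiently small $\ep$ and $\PP$-a.e.\ $\omega$, the following hold, with absolute constants in the $O(\cdot)$ terms.
\begin{enumerate}[(i)]
\item We have $0=\lambda_1^\ep>\lambda_2^\ep>\lambda_3^\ep$ and
\begin{equation}\label{eq:l2}
\lambda_2^\ep=-\ep(\bar a+\bar b)-\ep^2\sum_{1\le j\le k}\int\big(a\cdot b\circ\sigma^j+b\cdot a\circ\sigma^j\big)\,d\PP+O(\ep^2).
\end{equation}
In particular, as $\ep\to0$,
\begin{equation}\label{eq:l2b}
\lambda_2^\ep=-\ep(\bar a+\bar b)-\big(2\bar a\bar b+o(1)\big)\,\ep^2\log_2(1/\ep).
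\end{equation}
\item $\lambda_3^\ep\le-\log2+\gamma_k+O(k^{-2}\log k)$.
\end{enumerate}
Moreover, \textup{(ii)} is optimal: for every small $\ep$ there is a constant $a=b\in[\frac15,1]$ for which $\lambda_3^\ep=-\log2+\gamma_k+O(k^{-2}\log k)$.
\end{thm}

For atomless leakage we also identify the $O(\ep^2)$ term. Let $\saw(y)=y-\lfloor y+\frac12\rfloor$.

\begin{prop}\label{prop:fine}
If the laws of $a$ and $b$ have no atoms in $(0,1]$, then
\begin{multline*}
\lambda_2^\ep=-\ep(\bar a+\bar b)+\frac{\ep^2}2\int(a-b)^2\,d\PP\\
-\ep\sum_{i\ge0}2^{-i}\int\big(\saw(2^i\ep a)\,b\circ\sigma^{i+1}+\saw(2^i\ep b)\,a\circ\sigma^{i+1}\big)\,d\PP+o(\ep^2).
\end{multline*}
\end{prop}

To state the last result, let $\FF_n$ be the $\sigma$-algebra generated by the pairs $(a,b)\circ\sigma^i$ with $i\ge n$. Consider the following condition.
\begin{enumerate}
\item[(R)] There are $M\ge1$ and non-degenerate compact intervals $I^+,I^-\subset(0,1]$ such that, almost surely, the conditional law of $a$ given $\FF_1$ has a density which is at most $M$ everywhere and at least $1/M$ on $I^+$. The same holds for $b$, with $I^-$ in place of $I^+$.
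\end{enumerate}
For example, (R) holds if the pairs $(a,b)\circ\sigma^n$ are i.i.d.\ and each of $a$, $b$ has a continuous density on $[0,1]$. The two may depend on each other, and may be equal.

\begin{thm}\label{thm:random}
Assume \textup{(R)} and fix $j\ge3$. For all sufficiently small $\ep$ and $\PP$-a.e.\ $\omega$,
\[
\lambda_j^\ep=-\log2+\frac{\log k-\log\log k+O(1)}{2k},
\]
where the implied constant depends only on $j$, $M$ and $I^\pm$.
\end{thm}

\begin{rmk}
By Lemma~\ref{lem:coord} below, a product of $n$ of our operators is within $O(2^{-n})$ of an operator of finite rank. Exponents greater than $-\log2$ are therefore exceptional, and under (R) their number, with multiplicity, tends to infinity as $\ep\to0$. Some hypothesis on the driving is needed in Theorem~\ref{thm:random}. The third exponent is larger in the extremal example of Theorem~\ref{thm:main}, and it is at most $-\log2+O(1/k)$ for the Markov maps of \cite{H2}.
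\end{rmk}

\subsection{Comparison with two-state Markov chains}
The chain with transition probabilities $\ep a(\omega)$ and $\ep b(\omega)$ has second exponent
\[
\int\log(1-\ep(a+b))\,d\PP=-\ep(\bar a+\bar b)+O(\ep^2).
\]
By \eqref{eq:l2b}, its error is of exact order $\ep^2|\log\ep|$ when $\bar a\bar b>0$. Heuristically, what the chain lacks is a delay of $k$ steps after each transition. Adding this delay to the averaged chain gives the characteristic equation
$(\lambda+\ep\bar a)(\lambda+\ep\bar b)=\ep^2\bar a\bar b\,e^{-2k\lambda}$,
whose small non-zero root has the expansion \eqref{eq:l2b}.

\section{Proof of the main theorem}\label{s:proof}
We take $\ep$ small and suppress $\omega$. For $n\in\mathbb Z$, let $T_n$ and $\LL_n$ be the map and the operator at $\sigma^n\omega$, and put
\[
\alpha_n^+=\ep a(\sigma^n\omega),\quad\alpha_n^-=\ep b(\sigma^n\omega),\quad
s_n^\pm=2(1+\alpha_n^\pm),\quad v_n^\pm=T_n(\pm\tfrac12)=\mp\alpha_n^\pm .
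\]
Compositions are written $T_{m\to n}=T_{n-1}\circ\dots\circ T_m$, and likewise for operators. At $\pm\frac12$, $T_n'$ means the left derivative. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Coordinates on BV}
Let $d(x)$ be the distance from $x$ to $\{-1,0,1\}$, so that $T_nx=\pm(1-s_n^\pm d(x))$ for $x\in J^\pm\setminus\{0\}$. For $x\in J^\circ=(-1,0)\cup(0,1)$, let $S_x$ be the step function which is supported on the half containing $x$, has integral zero, and has a single jump inside that half, of size $+1$ at $x$. Each $f\in\BV$ has a unique representation
\[
f=u^+\one_{J^+}+u^-\one_{J^-}+\int S_x\,d\mu(x),
\]
where $u^\pm=\int_{J^\pm}f$ and the finite signed measure $\mu$ is the derivative of $f$ on $J^\circ$. The BV norm is equivalent to $|u^+|+|u^-|+\|\mu\|$, where $\|\mu\|$ is the total variation. For $x\in\{-1,0,1\}$ we set $S_x=0$ and $\delta_x=0$. Let $\sgn=\one_{J^+}-\one_{J^-}$.

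\begin{lem}\label{lem:coord}
For $x\in J^\pm\cap J^\circ$, put $\ell_n(x)=\big(\min(s_n^\pm d(x),1)-2d(x)\big)/T_n'(x)$. Then
\[
\LL_n\one_{J^\pm}=\frac{\one_{J^\pm}+\alpha_n^\pm\one_{J^\mp}\pm S_{v_n^\pm}}{1+\alpha_n^\pm},\qquad
\LL_nS_x=\frac{S_{T_nx}-2d(x)S_{v_n^\pm}}{T_n'(x)}+\ell_n(x)\sgn .
\]
\end{lem}

\begin{proof}
We have $\LL_n\one_{J^+}=\one_{[v_n^+,1]}/(1+\alpha_n^+)$. For $x\in J^+$, the function $S_x$ equals $\one_{[x,1]}-d(x)\one_{J^+}$ if $x>\frac12$, and $d(x)\one_{J^+}-\one_{[0,x]}$ otherwise. In both cases
\[
\LL_nS_x=\big(\one_{[T_nx,1]}-2d(x)\one_{[v_n^+,1]}\big)/T_n'(x).
\]
Similarly, $\LL_n\one_{J^-}=\one_{[-1,v_n^-]}/(1+\alpha_n^-)$, and for $x\in J^-$ we have
$\LL_nS_x=(2d(x)\one_{[-1,v_n^-]}-\one_{[-1,T_nx]})/T_n'(x)$.
It remains to read off the jumps and the integrals over $J^\pm$.
\end{proof}

Let $\BV_0$ be the invariant subspace of functions of integral zero, with coordinates $u=u^+$ and $\mu$. On $\BV_0$, the operator $\LL_n$ acts by
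\begin{equation}\label{eq:block}
(u,\mu)\mapsto\big(p_nu+\langle\ell_n,\mu\rangle,\ Q_n\mu+u\nu_n\big),
\end{equation}
where $\langle\cdot,\cdot\rangle$ denotes integration and, for $x\in J^\pm$,
\[
p_n=1-\sum_{\iota=\pm}\frac{\alpha_n^\iota}{1+\alpha_n^\iota},\qquad
\nu_n=\sum_{\iota=\pm}\frac{\delta_{v_n^\iota}}{1+\alpha_n^\iota},\qquad
Q_n\delta_x=\frac{\delta_{T_nx}-2d(x)\delta_{v_n^\pm}}{T_n'(x)} .
\]
We shall use $d(v_n^\pm)\le\ep$ and the elementary bounds
\begin{equation}\label{eq:elem}
|\ell_n|\le\ep d,\qquad d\circ T_n\le|T_n'|\,d,\qquad d\circ T_n+2d\le1+\ep .
\end{equation}

\subsection{Construction of an invariant subspace and an adapted norm}
\begin{lem}\label{lem:graph}
There are Borel functions $\Phi_n$ on $J^\circ$ with $|\Phi_n|\le4\ep\sqrt d$ such that
\begin{equation}\label{eq:Phi}
\rho_n\Phi_n=Q_n^*\Phi_{n+1}-\ell_n,\qquad\text{where }\rho_n=p_n-\langle\Phi_{n+1},\nu_n\rangle .
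\end{equation}
They depend measurably on $(\alpha_i^\pm)_{i\ge n}$, and $\Phi_n(\omega)=\Phi_0(\sigma^n\omega)$. Also $|\rho_n-1|\le3\ep$.
\end{lem}

\begin{proof}
Give functions the norm $\sup|\Phi|/\sqrt d$. By \eqref{eq:elem}, $Q_n^*$ has norm at most $2^{-1/2}+\sqrt\ep$, the function $\ell_n$ has norm at most $2^{-1/2}\ep$, and the functional $\nu_n$ has norm at most $2\sqrt\ep$. Hence the map
\[
(\Phi_n)_n\mapsto\Big(\frac{Q_n^*\Phi_{n+1}-\ell_n}{p_n-\langle\Phi_{n+1},\nu_n\rangle}\Big)_n
\]
preserves the sequences of norm at most $4\ep$, and has Lipschitz constant $2^{-1/2}+O(\sqrt\ep)$ there. Its fixed point is the limit of the iterates of $0$, and so has the stated properties.
\end{proof}

For $f\in\BV_0$ let $\psi_n(f)=u-\langle\Phi_n,\mu\rangle$. Let $Z_n\subset\BV_0$ be the kernel of $\psi_n$, a closed subspace of codimension two in $\BV$. By \eqref{eq:block} and \eqref{eq:Phi},
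\begin{equation}\label{eq:psi}
\psi_{n+1}\circ\LL_n=\rho_n\psi_n\ \text{ on }\BV_0,\qquad\text{and so}\qquad Z_n=\LL_n^{-1}Z_{n+1}.
\end{equation}
On $Z_n$ the BV norm is uniformly equivalent to $\|\mu\|$, and $\mu$ evolves by
\[
G_n\mu=Q_n\mu+\langle\Phi_n,\mu\rangle\nu_n .
\]

\begin{lem}\label{lem:weight}
There are $\gamma=\gamma_k(1+O(1/k))$ and a weight $w$ with $c\gamma\le w\le2$ such that, in the norm $\|\mu\|_w=\int w\,d|\mu|$,
\[
\|Q_n\|_w\le\tfrac12e^\gamma,\qquad\|G_n\|_w\le\tfrac12e^\gamma+20\ep .
\]
\end{lem}

\begin{proof}
Define $\gamma,\theta,\eta>0$ by
\[
\theta=\gamma/\log(2+2\ep),\qquad\eta=(100\ep)^\theta,\qquad\gamma=\tfrac23(1+\ep)\eta .
\]
This says that $\gamma e^{k'\gamma}=\frac23(1+\ep)$ for an explicit $k'=k+O(1)$, so $\gamma=\gamma_k(1+O(1/k))$. Let $w=\min(w_1,w_2)$, where
\[
w_1=1+\tfrac23\eta d,\qquad w_2=\big(100\max(d,\ep)\big)^\theta-3\eta d .
\]
Where $d\ge\frac15$, the inequality $\theta\ge\frac23\eta$ gives $w_2\ge1+\theta\log20-\frac32\eta\ge w_1$. Where $d<\frac15$, we have $w_2\ge\frac25\eta$. Thus $w\ge\frac25\eta$. Also $w(v_n^\pm)\le\eta$.

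Since $|T_n'|\ge2$, the bound on $Q_n$ follows once we show
\[
w(T_nx)+2\eta d(x)\le e^\gamma w(x).
\]
If $w(x)=w_1(x)$, then by \eqref{eq:elem} the left side is at most
\[
w_1(x)+\tfrac23\eta\big(d(T_nx)+2d(x)\big)\le w_1(x)+\gamma\le e^\gamma w_1(x).
\]
Otherwise $d(x)<\frac15$, so $2d(x)\le d(T_nx)\le(2+2\ep)d(x)$. The left side is then at most
\[
e^\gamma\big(100\max(d(x),\ep)\big)^\theta-4\eta d(x)\le e^\gamma w_2(x),
\]
because $3e^\gamma\le4$. Finally, $\|\nu_n\|_w\le2\eta$ and $|\langle\Phi_n,\mu\rangle|\le10\ep\eta^{-1}\|\mu\|_w$, which gives the bound on $G_n$.
\end{proof}

In particular,
\begin{equation}\label{eq:Zbound}
\|\LL_{m\to n}|_{Z_m}\|\le Ck\big(\tfrac12e^\gamma+20\ep\big)^{n-m}.
\end{equation}

\subsection{The first and second Lyapunov exponents}
Let $f_n=\LL_{0\to n}f$, with jump measure $\mu_n$. Lemmas~\ref{lem:coord} and~\ref{lem:weight} give $\|\mu_{n+1}\|_w\le\frac34\|\mu_n\|_w+C\|f\|_1$. So, for fixed $\ep$, the operators $\LL_{m\to n}$ are uniformly bounded on $\BV$. Since integrals are preserved, every $f\notin\BV_0$ has growth rate $0$.

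Next let $f\in\BV_0\setminus Z_0$. By \eqref{eq:psi}, $\psi_n(f_n)=\rho_0\cdots\rho_{n-1}\psi_0(f)$. The function $z_n=f_n-\psi_n(f_n)\sgn$ lies in $Z_n$ and satisfies
\[
z_{n+1}=\LL_nz_n+\psi_n(f_n)(\LL_n\sgn-\rho_n\sgn),
\]
where the last term lies in $Z_{n+1}$. Since $\rho_n\ge1-3\ep$, it follows from \eqref{eq:Zbound} that $\|z_n\|/|\psi_n(f_n)|$ is bounded in $n$. By Birkhoff's theorem, $f$ has growth rate $\int\log\rho_0\,d\PP$, which is $O(\ep)$ and non-positive. Functions in $Z_0$ have much smaller growth rates, by \eqref{eq:Zbound}. Counting dimensions, we obtain
\begin{equation}\label{eq:exact}
\lambda_1^\ep=0,\qquad\lambda_2^\ep=\int\log\rho_0\,d\PP .
\end{equation}
For $j\ge1$, we also find that $\lambda_{j+2}^\ep$ is the supremum in \eqref{eq:lexp} taken over the $j$-dimensional subspaces of $Z_0$.

It remains to expand $\rho_0$. On $J^\pm$, put $\tilde\ell_n=\ell_n+2d\,\Phi_{n+1}(v_n^\pm)/T_n'$, so that $|\tilde\ell_n|\le2\ep d$. Then \eqref{eq:Phi} reads $\rho_n\Phi_n=(\Phi_{n+1}\circ T_n)/T_n'-\tilde\ell_n$. Iterating, with $x_i=T_{n\to n+i}x$, gives
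\begin{equation}\label{eq:series}
\Phi_n(x)=-\sum_{i\ge0}\frac{\tilde\ell_{n+i}(x_i)}{\rho_n\cdots\rho_{n+i}\,T_{n\to n+i}'(x)},
\qquad\frac{d(x_i)}{|T'_{n\to n+i}(x)|}\le\min(d(x),2^{-i}).
\end{equation}
Here and below, terms with $x_i\notin J^\circ$ are zero. If $d(x)\le\ep$, we deduce that $\Phi_n(x)=O(k\ep^2)$. Hence $\tilde\ell_n=\ell_n+O(k\ep^2d)$. For such $x$, replacing $\tilde\ell$ by $\ell$ and each $\rho$ by $1$ in \eqref{eq:series} therefore changes the sum by $O(k^2\ep^3)$. Writing $x_i^\pm=T_{1\to i+1}v_0^\pm$, we arrive at
\begin{equation}\label{eq:rho}
\log\rho_0=\log p_0+\sum_{i\ge0}(t_i^++t_i^-)+O(k^2\ep^3),\qquad
t_i^\pm=\frac{\ell_{i+1}(x_i^\pm)}{T'_{1\to i+1}(v_0^\pm)},
\end{equation}
where $|t_i^\pm|\le\ep\min(\ep,2^{-i})$.

If $x_i^\pm$ and $x_{i+1}^\pm$ both lie in $J^\mp$, then the definition of $\ell$ gives
\begin{equation}\label{eq:t}
t_i^\pm=\frac{\alpha_{i+1}^\mp}{1+\alpha_{i+1}^\mp}\cdot\frac{d(x_i^\pm)}{|T'_{1\to i+1}(v_0^\pm)|}\cdot\sgn T'_{1\to i+2}(v_0^\pm).
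\end{equation}
For $i\le k-3$, the orbit takes one step on a decreasing branch and then stays on the increasing branch that contains $\mp1$. The last two factors in \eqref{eq:t} are then $\alpha_0^\pm$ and $-1$, so
\[
t_i^\pm=-\alpha_0^\pm\alpha_{i+1}^\mp+O(\ep^3).
\]
The remaining terms sum to $O(\ep^2)$. Moreover,
\begin{equation}\label{eq:logp}
\log p_0=-\ep(a+b)+\tfrac12\ep^2(a-b)^2+O(\ep^3).
\end{equation}
Integrating \eqref{eq:rho} proves \eqref{eq:l2}, and shows that $\lambda_2^\ep<0$ for small $\ep$. By the mean ergodic theorem, the Ces\`aro averages of $\int a\cdot b\circ\sigma^j$ and of $\int b\cdot a\circ\sigma^j$ tend to $\bar a\bar b$. This gives \eqref{eq:l2b} and completes the proof of part (i).

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
We compare $t_i^+$ with $\hat t_i=-\alpha^-_{i+1}2^{-i}\saw(2^i\ep a)$; the terms $t_i^-$ are symmetric. Fix a large $R$ and a small $\eta>0$. For both sequences, the terms with $i>k+R$ sum to $O(2^{-R}\ep^2)$.

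The orbit of $-\ep a$ under $T_{0,0}$ has $d=|\saw(2^i\ep a)|$ at step $i$, and the derivative of the $(i+1)$-th iterate has the sign of $-\saw(2^i\ep a)$. As long as $x_i^+$ stays in $J^-$, induction shows that it lies within $Ci2^i\ep^2$ of this orbit. Suppose that $2^i\ep a$ is at distance at least $\eta$ from $\mathbb Z+\frac12$ for all $i\le k+R$. For small $\ep$, the two orbits then use the same branches up to that time. Thus \eqref{eq:t} gives $t_i^+=\hat t_i+O_R(k\ep^3)$ for $i\le k+R$.

The excluded values of $a$ lie in $O_R(1)$ intervals of length $O(\eta)$ in $[2^{-R-2},1]$. Since there are no atoms, their probability tends to zero with $\eta$, uniformly in $\ep$. For these values we still have $\sum_i|t_i^+-\hat t_i|=O(\ep^2)$. Now integrate \eqref{eq:rho}, use \eqref{eq:logp}, and let $\ep\to0$, $\eta\to0$ and $R\to\infty$, in that order.
\end{proof}

\subsection{The third Lyapunov exponent}
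Part (ii) follows from \eqref{eq:Zbound}, since $\gamma=\gamma_k+O(k^{-2}\log k)$. To prove optimality, we make the turning points land on the orientation-reversing fixed points. As in \cite{H2}, we use the symmetry of $T_{\kappa,\kappa}$.

For a large integer $q$, define $\kappa=\kappa_q>0$ by
\[
s^{q-1}\kappa=d_*,\qquad\text{where }s=2+2\kappa,\quad d_*=1/(1+s).
\]
Then $\kappa_q\sim\frac232^{-q}$. So, given small $\ep$, there is an odd $q=k+O(1)$ with $\ep/5\le\kappa_q\le\ep$. Take $a=b=\kappa_q/\ep$, and write $T$ and $\LL$ for the resulting map and operator.

The orbit of $x_0=-\kappa$ is $x_i=-1+s^i\kappa$ for $1\le i\le q$, and $x_q=-d_*$ is fixed. We have $d(x_i)=d_*s^{i+1-q}$ for $i<q$. The slope at $x_i$ is $-s$ for $i\in\{0,q\}$, and $s$ otherwise. Put $e_i=S_{x_i}-S_{-x_i}$ and $e_{q+1}=e_q$. Since $T$ is odd and $\ell$ is even, Lemma~\ref{lem:coord} gives
\[
\LL e_i=\big(e_{i+1}+2d(x_i)e_0\big)/T'(x_i),\qquad0\le i\le q .
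\]
Comparing coefficients, the non-zero function
\[
f=e_0-\sum_{i=1}^{q-1}z^{-i}e_i-\frac{z^{1-q}}{1+z}\,e_q
\]
satisfies $\LL f=(z/s)f$ provided that
\[
z^q=2d_*\Big(\frac1{1+z}-\sum_{l=0}^{q-1}(z/s)^l\Big).
\]
Put $z=-e^g$ with $\frac12\gamma_k\le g\le2\gamma_k$. Since $q$ is odd, the equation takes the form $ge^{kg}=\frac23+O(\gamma_k)$, with an error that is continuous in $g$. At $g=\gamma_k(1+K/k)$ the left side is at least $\frac23e^{K\gamma_k}$, and at $g=\gamma_k(1-K/k)$ it is at most $\frac23e^{-K\gamma_k}$. For a large constant $K$, there is therefore a solution between these two values.

The corresponding $f$ has growth rate $g-\log s=-\log2+\gamma_k+O(k^{-2}\log k)$. This is less than $\lambda_2^\ep$, so $f\in Z_0$ and the rate is a lower bound for $\lambda_3^\ep$. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Subsequent exponents under random driving}
In this section we assume (R) and prove Theorem~\ref{thm:random} for $j=D+2$, where $D\ge1$ is fixed. Constants may now depend on $D$, $M$ and $I^\pm$. Put
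\[
\Gamma=\frac{\log k-\log\log k}{2k},\qquad k_0=\lfloor k\rfloor-2 .
\]
Two facts about the maps will be used repeatedly.
\begin{enumerate}
\item[(E)] $T_{m\to m+k_0}$ maps $[-\ep,0)$ affinely into $J^-$, and $(0,\ep]$ affinely into $J^+$, with slopes of modulus at least $1/(8\ep)$.
\item[(S)] The points that stay in $J^\iota$ from time $m$ to time $n$ form $2^{n-m}$ intervals of equal length, each mapped affinely onto $J^\iota$ by $T_{m\to n}$. Their total length is at least $e^{-\ep(n-m)}$. If $y$ is uniform on their union, then the signs of $T'_{m\to j+1}(y)$, $m\le j<n$, are independent fair signs, and are independent of $T_{m\to n}y$. The moduli of these derivatives do not depend on $y$.
\end{enumerate}

\subsection{The upper bound}
\begin{lem}\label{lem:upper}
Almost surely, the upper exponential growth rates in $N$ of $\|\LL_{0\to N}|_{Z_0}\|$ and of $\|\LL_{-N\to0}|_{Z_{-N}}\|$ are at most $-\log2+\Gamma+C/k$.
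\end{lem}

\begin{proof}
Write $G_n\mu=U_n\mu+\sum_\iota\langle h_n^\iota,\mu\rangle\delta_{v_n^\iota}$, where
\[
U_n\delta_x=\frac{\delta_{T_nx}}{T_n'(x)},\qquad
h_n^\iota=-\frac{2d\,\one_{J^\iota}}{T_n'}+\frac{\Phi_n}{1+\alpha_n^\iota}.
\]
Then $\|U_n\|\le\frac12$ and $|h_n^\iota|\le1$. Define $2\times2$ matrices by $R_{n,n}=I$ and
\[
A_{m,j}^{\iota\iota'}=2^j\big\langle h_{m+j}^{\iota'},U_{m+1\to m+j}\delta_{v_m^\iota}\big\rangle,\qquad
R_{m,n}=\sum_{j=1}^{n-m}A_{m,j}R_{m+j,n}\quad(m<n).
\]
Multiply out $G_{0\to N}$, and group the terms by their first and last finite rank factors. This gives $\|G_{0\to N}\|\le2^{-N}Y_N$, where
\[
Y_N=1+C\sum_{0\le m\le n<N}|R_{m,n}| .
\]
We show that, for a large constant $C_1$ and $g=\Gamma+C_1/k$, each entry of $R_{m,n}$ has $L^2(\PP)$ norm at most $e^{g(n-m)}$. Then $\EE Y_N\le CN^2e^{gN}$, and the lemma follows from stationarity and the Borel--Cantelli lemma.

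Let $A_j$ denote a row of $A_{m,j}$; by symmetry, take the row $\iota=+$. We claim that for $\FF_{m+1}$-measurable vectors $X_j\in\RR^2$,
\begin{multline}\label{eq:bessel}
\EE\Big[\Big(\sum_jA_j\cdot X_j\Big)^2\,\Big|\,\FF_{m+1}\Big]^{1/2}\le
C\sum_{j\le k_0}2^{j-k}|X_j|+C\Big(\sum_{k_0<j\le3k}|X_j|^2\Big)^{1/2}\\
+C\sqrt{k\ep}\sum_{j\le3k}|X_j|+C\sum_{j>3k}|X_j| .
\end{multline}
Given $\FF_{m+1}$, each $A_j$ is a function of $v_m^+$. Put $y_j=T_{m+1\to m+j}v_m^+$. The bound $|A_j|\le C(d(y_j)+\ep)$ handles the ranges $j\le k_0$ and $j>3k$.

In the remaining range, (R) and (E) show that $y_{k_0+1}$ has conditional density at most $8M$. At the cost of a constant factor, we may take it to be uniform on $J^-$. Its orbit leaves $J^-$ within $\lfloor4k\rfloor$ steps with probability $O(k\ep)$, and this event is covered by the third term of \eqref{eq:bessel}. Condition on the complement. Let $r_j$ be the sign of the derivative of $y_{k_0+1}\mapsto y_{j+1}$, and let $\zeta_j=r_jd(y_j)$. Up to errors $O(\ep)$, one entry of $A_j$ is zero and the other is a bounded non-random multiple of $\zeta_j$.

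The quantity $1+y_{j+1}=s^-_{m+j}d(y_j)$ equals $d(y_{j+1})$ if $r_{j+1}=r_j$, and $1-d(y_{j+1})$ otherwise. Hence
\[
s^-_{m+j}\zeta_j=\tfrac12(r_j-r_{j+1})+\zeta_{j+1}.
\]
Iterating, $\zeta_j=\sum_{0\le l\le k}\theta_{j,l}r_{j+l}+O(\ep)$, with non-random $|\theta_{j,l}|\le2^{-l}$. By (S), for each $l$ the variables $r_{j+l}$ are orthonormal. Summing over $l$ proves \eqref{eq:bessel}.

Now argue by induction on $n-m$, taking $X_j$ to be a column of $R_{m+j,n}$, and $X_j=0$ for $j>n-m$. By \eqref{eq:bessel} and Minkowski's inequality, each entry of $R_{m,n}$ has $L^2$ norm at most
\[
Ce^{g(n-m)}\big(g^{-1/2}e^{-gk}+k^{3/2}\ep^{1/2}+g^{-1}e^{-3gk}\big).
\]
Since $e^{-2gk}=e^{-2C_1}k^{-1}\log k$, the bracket is at most $2e^{-C_1}+o(1)$. The induction closes if $C_1$ is large.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:random}. The rest of the section proves the lower bound.

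\subsection{Full branches}
An \emph{$(m,n,\iota)$-branch} is an interval which lies in one of the four intervals of monotonicity at each of the times $m,\dots,n-1$, and which $T_{m\to n}$ maps onto $J^\iota$. We ignore endpoints. Distinct $(m,n,\iota)$-branches are disjoint.

Let $K^\pm=\mp\ep I^\pm$. Given $\FF_{m+1}$, the density of $v_m^\pm$ is at least $1/(M\ep)$ on $K^\pm$. Let $\pi(m,n)$ be the largest number such that, for each $\iota$, one of $K^+$ and $K^-$ has at least this proportion filled by $(m+1,n,\iota)$-branches contained in it.

\begin{lem}\label{lem:branches}
There is an integer constant $k_1$ with the following properties.
\begin{enumerate}[(a)]
\item If $k+k_1\le n-m\le2/\ep$, then $\pi(m,n)\ge c$.
\item Let $\tau\ge2k$ be an integer. Suppose that, for each sign $\iota$, some $i\in[n-\tau,n-2k]$ has $\alpha_i^\iota\in\ep I^\iota$. Then $\pi(m,n)\ge c\ep e^{-\ep\tau}$ whenever $n-m\ge\tau+4k$.
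\end{enumerate}
\end{lem}

\begin{proof}
By (S), an interval of length $\delta$ in $J^\iota$ is at least half filled by $t$-step branches onto $J^\iota$ whenever $2^{1-t}+\ep t\le\delta/2$. Prolonging these branches by $t'$ steps costs at most a factor $e^{-\ep t'}$. By (E), $k_0$ steps turn $K^\pm$ into an interval of length at least $c$ in $J^\mp$. This proves (a).

For (b) we use a growth lemma in the style of Chernov \cite{C}. Cut $K^+$, placed at time $m+1$, into the intervals $B$ with constant itinerary for $j$ steps, and put
\[
z_j=\sum_B|B|/|T_{m+1\to m+1+j}B| .
\]
Points near $\pm\frac12$ go near $0$, points near $0$ go near $\pm1$, and points near $\pm1$ stay near there. So an interval of length at most $10^{-2}$ is cut into at most $4$ pieces in three steps. Any interval is cut into at most $64$ pieces, and the expansion is at least $8$. Thus
\[
z_0=1,\qquad z_{j+3}\le\tfrac12z_j+800|K^+| .
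\]
Hence $z_j\le2000|K^+|$ for all multiples $j$ of $3$ with $j\ge3k+C$. For such $j$, at least half of $K^+$ lies in pieces whose images have length at least $1/4000$. Choose $j$ so that time $m+1+j$ precedes $n-\tau$ by a suitable bounded amount. By the first paragraph, for some sign $\iota'$, a proportion $c$ of $K^+$ is filled by $(m+1,n-\tau,\iota')$-branches.

If $\iota'=\iota$, prolong these branches to time $n$. Otherwise, prolong them to a time $i\in[n-\tau,n-2k]$ with $\alpha_i^{\iota'}\in\ep I^{\iota'}$. At that time, a subinterval of $J^{\iota'}$ of length at least $c\ep$ is mapped onto the interval between $0$ and $v_i^{\iota'}$. Apply the argument for (a) to this last interval, and prolong to time $n$. In both cases the proportion retained is at least $c\ep e^{-\ep\tau}$.
\end{proof}

\subsection{The dual cocycle and a Rademacher series}
For $\Theta\in\BV^*$ and $n\le0$, put $\Theta_n=\Theta\circ\LL_{n\to0}$ and $F_n(x)=\Theta_n(\one_{[-1,x]})$. Pushing forward the interval between $x$ and $\iota/2$ shows that, for $n<0$,
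\begin{equation}\label{eq:F}
F_n(x)-F_n(\iota/2)=\frac{F_{n+1}(T_nx)-F_{n+1}(v_n^\iota)}{T_n'(x)},\qquad x\in J^\iota\cap J^\circ .
\end{equation}
For $n<0$, define $W_n(\Theta)\in\RR^2$ by
\[
W_n^\iota(\Theta)=2^{-n}\big(F_{n+1}(\iota/2)-F_{n+1}(v_n^\iota)\big).
\]

We first factor out the two leading exponents. By \eqref{eq:psi}, $\Theta\mapsto\Theta_{n+1}$ is a bijection between the annihilators $Z_0^\perp$ and $Z_{n+1}^\perp$. The elements of $Z_{n+1}^\perp$ are the functionals
\[
y^+\big(u^+-\langle\Phi_{n+1},\mu\rangle\big)+y^-\big(u^-+\langle\Phi_{n+1},\mu\rangle\big),\qquad y\in\RR^2,
\]
and for these $2^nW_n^\pm=\pm\frac12y^\pm+O(\ep|y|)$. So $W_n\colon Z_0^\perp\to\RR^2$ is a bijection, and on $Z_0^\perp$ the size of $W_n$ is comparable to $2^{-n}\|\Theta_{n+1}\|$. In particular, $|W_n|\le C|W_{n+1}|$ on $Z_0^\perp$.

For $\varphi\in L^\infty(J)$, let $\mathcal A(\varphi)$ be the affine plane of functionals that agree with $f\mapsto\int\varphi f$ on $Z_0$. For $n\le-2$, let $\Theta^{(n)}$ be its unique element with $W_{n+1}=0$, and set
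\[
\Xi_n(\varphi)=W_n(\Theta^{(n)})\in\RR^2 .
\]
The map $\Xi_n$ is linear and $\FF_n$-measurable, while $\Theta^{(n)}$ is $\FF_{n+1}$-measurable. Applying the last inequality to $\Theta-\Theta^{(n)}$ gives
\begin{equation}\label{eq:P1}
|\Xi_n(\varphi)|\le C\big(|W_n(\Theta)|+|W_{n+1}(\Theta)|\big)\qquad\text{for all }\Theta\in\mathcal A(\varphi).
\end{equation}
Let $\|\varphi\|_{(n)}$ be the norm of the functional $f\mapsto\int\varphi\,\LL_{n\to0}f$ on $Z_n$. Choose $\Theta$ in \eqref{eq:P1} with $\Theta_{n+2}(\one_{J^\pm})=0$. Then $\|\Theta_{n+2}\|\le C\|\varphi\|_{(n+2)}$, so
\begin{equation}\label{eq:P2}
|\Xi_n(\varphi)|\le C2^{-n}\|\varphi\|_{(n+2)} .
\end{equation}

Put $L=D\lceil k/\log k\rceil$ and $n_0=-L-2$. For $n\le n_0$, define the $\FF_n$-measurable quadratic form
\[
E_n(\varphi)=\sum_{j=n}^{n+L-1}|\Xi_j(\varphi)|^2 .
\]
The next lemma says that a single new term is often as large as an entire earlier sum.

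\begin{lem}\label{lem:trial}
Let $m<n\le n_0$, and let $\varphi$ be $\FF_{m+1}$-measurable. There is a constant $c_1>0$ such that
\[
\PP\big(|\Xi_m(\varphi)|^2\ge c_1e^{-2\ep(n-m)}E_n(\varphi)\,\big|\,\FF_{m+1}\big)\ge c_1\pi(m,n).
\]
\end{lem}

\begin{proof}
Condition on $\FF_{m+1}$ and take $\Theta=\Theta^{(m)}$. This fixes $F_j$ and $W_j$ for all $j\ge m+1$. By \eqref{eq:P1}, there is a sign $\iota$ with
\[
\sum_{j=n}^{n+L}|W_j^\iota|^2\ge cE_n(\varphi).
\]
Let $n^*=n+L+2$. If the orbit of $y$ stays in $J^\iota$ from time $n$ to time $n^*$, then iterating \eqref{eq:F} gives
\[
F_n(y)=F_n(\iota/2)+\sum_{j=n}^{n+L}\frac{2^jW_j^\iota}{T'_{n\to j+1}(y)}
+\frac{F_{n^*}(T_{n\to n^*}y)-F_{n^*}(v^\iota_{n^*-1})}{T'_{n\to n^*}(y)} .
\]
Take $y$ uniform among such points, which have measure at least $\frac12$. Condition on $T_{n\to n^*}y$ and on the sign of $T'_{n\to n^*}(y)$. By (S), $F_n(y)$ becomes a constant plus a Rademacher sum $S$, whose coefficients have moduli at least $2^{n-2}|W_j^\iota|$.

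Since $\EE S^4\le3(\EE S^2)^2$, the Paley--Zygmund inequality and the symmetry of $S$ show that, for every $z\in\RR$, we have $|S-z|\ge\frac12(\EE S^2)^{1/2}$ with probability at least $\frac3{32}$. Consequently, for every $z\in\RR$,
\begin{equation}\label{eq:anti}
\mathrm{Leb}\big\{y\in J^\iota:|F_n(y)-z|\ge c2^n\sqrt{E_n(\varphi)}\big\}\ge c .
\end{equation}

On an $(m+1,n,\iota)$-branch, \eqref{eq:F} shows that
\[
F_{m+1}=\text{const}+\frac{F_n\circ T_{m+1\to n}}{T'_{m+1\to n}},\qquad
|T'_{m+1\to n}|\le2^{n-m}e^{\ep(n-m)} .
\]
By \eqref{eq:anti}, for either sign, a proportion $c$ of the points $x$ of the branch satisfy
\[
2^{-m}\,|F_{m+1}(\pm\tfrac12)-F_{m+1}(x)|\ge ce^{-\ep(n-m)}\sqrt{E_n(\varphi)} .
\]
At $x=v_m^\pm$ the left side equals $|\Xi_m^\pm(\varphi)|$. The lemma follows from (R) and the definition of $\pi$.
\end{proof}

\begin{lem}\label{lem:start}
There is an $\FF_{n_0}$-measurable choice of $\varphi_1,\dots,\varphi_D\in L^\infty(J)$ such that, almost surely, $E_{n_0}$ is positive definite on their $D$-dimensional span $H$.
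\end{lem}

\begin{proof}
Consider the $L+1$ functions $g_j=\LL_{j+1\to0}\one_{[v_j^+,1/2]}$, for $n_0\le j\le-2$. Let $P_j$ be the finite $\FF_{j+1}$-measurable set consisting of $0$, $\pm1$ and the points $T_{i\to0}(\pm\frac12)$ with $j<i<0$. By Lemma~\ref{lem:coord}, all jumps of $g_{j'}$ with $j'>j$ lie in $P_j$. By (R), the point $T_{j+1\to0}v_j^+$ almost surely avoids $P_j$, and then $g_j$ has a jump there. So the $g_j$ are linearly independent, and their span $V_0$ satisfies $\dim(V_0\cap Z_0)\ge L-1\ge D$.

If $E_{n_0}(\varphi)=0$, then the functionals $\Theta^{(j)}$ with $n_0\le j<n_0+L$ all coincide, and they vanish on $V_0$. Hence $\varphi$ annihilates $V_0\cap Z_0$. Indicators of rational intervals separate the elements of $\BV$, so $E_{n_0}$ is positive definite on the span of some linearly independent $D$-tuple of them. Take the first such tuple in a fixed enumeration.
\end{proof}

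\subsection{Growth of volumes}
From now on we regard the forms $E_n$ as $D\times D$ matrices in the basis $(\varphi_i)$ of $H$.

\begin{lem}\label{lem:volume}
Almost surely there are measurable times $n_0>n_1>\cdots$ with $n_{i+1}/n_i\to1$ and
\[
\liminf_{i\to\infty}\frac{\log\det E_{n_i}}{2D|n_i|}\ge\Gamma-\frac Ck .
\]
\end{lem}

\begin{proof}
We reveal the driving backwards in time, and construct the $n_i$ as stopping times for $\FF_0\subset\FF_{-1}\subset\cdots$. Suppose that $n=n_i$ has been found and that $E_n$ is positive definite. Put $k_2=\lceil k\rceil+k_1$. Split the times $n-k_2,n-k_2-1,\dots$ into consecutive blocks of length $D$.

At each time $m$ of a block we select a linear form on $H$, as follows. Before revealing time $m$, choose $\varphi\in H$ with $E_n(\varphi)=1$ in the kernel of the forms already selected in this block. Then select whichever of $\Xi_m^+$ and $\Xi_m^-$ has the larger modulus at $\varphi$. Call the block \emph{successful} if the event in Lemma~\ref{lem:trial} occurs at all $D$ of its times.

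In a successful block, each selected form has distance at least $ce^{-\ep(n-m)}$ from the span of the preceding ones, in the norm dual to $E_n$. The Gram determinant is the product of the squared distances. So, if $m'$ is the smallest time in the block,
\begin{equation}\label{eq:gram}
\det\Big(\sum_{m\in\text{block}}|\Xi_m|^2\Big)^{1/D}\ge ce^{-2\ep(n-m')}(\det E_n)^{1/D}.
\end{equation}
By Lemmas~\ref{lem:branches}(a) and~\ref{lem:trial}, each block within distance $2/\ep$ of $n$ is successful with conditional probability at least a constant $c_2>0$.

Call the step \emph{good} if at least $c_2L/(2D)$ of the first $L/D$ blocks are successful. By Azuma's inequality, this has conditional probability at least $1-e^{-cL}$. If the step is good, put $n_{i+1}=n-k_2-L+1$. Otherwise, wait for the next successful block, and let $n_{i+1}$ be its smallest time. Write $\Delta=n-n_{i+1}$. By \eqref{eq:gram} and Minkowski's determinant inequality,
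\begin{equation}\label{eq:gain}
\frac1D\log\frac{\det E_{n_{i+1}}}{\det E_n}\ge\one_{\mathrm{good}}\log L-C-2\ep\Delta .
\end{equation}

We claim that
\begin{equation}\label{eq:tail}
\PP(\Delta>k_2+L+t\mid\FF_n)\le Ct^{-4}\qquad(t\ge1).
\end{equation}
For $t\le\ep^{-4D}$, the probability is at most $Ce^{-c\min(t,1/\ep)}$, which suffices. For larger $t$, put $\tau=\lceil(\log t)/(2D\ep)\rceil$, so that $\tau\ge4k$ and $\tau+4k\le t/2$. By (R), the hypothesis of Lemma~\ref{lem:branches}(b) fails with conditional probability at most $2e^{-c\tau}\le t^{-4}$. That hypothesis is $\FF_{n-\tau}$-measurable. When it holds, each block at distance between $t/2$ and $t$ from $n$ is successful with conditional probability at least
\[
(c\ep e^{-\ep\tau})^D\ge c\ep^Dt^{-1/2}\ge ct^{-3/4}.
\]
All of these blocks fail with probability at most $\exp(-ct^{1/4})$. This proves \eqref{eq:tail}.

Thus $\EE[\Delta\mid\FF_n]\le k+L+C$, and for fixed $\ep$ the conditional second moments of $\Delta$ are bounded. Apply the strong law for martingale differences to the variables $\Delta$ and $\one_{\mathrm{good}}$. Together with \eqref{eq:gain}, it gives almost surely
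\[
\limsup_i\frac{|n_i|}i\le k+L+C,\qquad\liminf_i\frac{\log\det E_{n_i}}{Di}\ge\log L-C .
\]
Also $(n_i-n_{i+1})/i\to0$ by \eqref{eq:tail} and the Borel--Cantelli lemma, so $n_{i+1}/n_i\to1$. Finally, our choice of $L$ gives
\[
\frac{\log L-C}{2(k+L+C)}\ge\Gamma-\frac{C'}k .\qedhere
\]
\end{proof}

\subsection{The lower bound}
By \eqref{eq:P2} and Lemma~\ref{lem:upper}, the largest eigenvalue of $E_n$ is at most $e^{2(\Gamma+C/k)|n|}$ for large $|n|$. By Lemma~\ref{lem:volume}, the smallest eigenvalue of $E_{n_i}$ is therefore at least $e^{2(\Gamma-C/k)|n_i|}$ for large $i$, with a new constant $C$.

Given a large $N$, take the first $i$ with $n_i+L+1\le-N$, so that $|n_i|/N\to1$. For fixed $\ep$, the operators $\LL_{j\to-N}\colon Z_j\to Z_{-N}$ are uniformly bounded. Hence $\|\varphi\|_{(j)}\le C_\ep\|\varphi\|_{(-N)}$ for all $j\le-N$. Using \eqref{eq:P2} once more, we find a number $\lambda=-\log2+\Gamma-C/k$ and an almost surely finite measurable function $N_0$ such that
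\[
\|\varphi\|_{(-N)}\ge e^{\lambda N}\|\varphi\|_\infty\qquad\text{for all }\varphi\in H\text{ and }N\ge N_0(\omega).
\]

The event $\{N_0(\sigma^N\omega)\le N\}$ has probability tending to one, so almost every $\omega$ belongs to it for infinitely many $N$. For such $\omega$ and $N$, there is a $D$-dimensional space $H_N\subset L^\infty(J)$ such that
\begin{equation}\label{eq:forward}
\sup_{f\in Z_0,\ \|f\|\le1}\Big|\int\varphi\,\LL_{0\to N}f\Big|\ge e^{\lambda N}\|\varphi\|_\infty\qquad(\varphi\in H_N).
\end{equation}

Suppose that $\lambda_{D+2}^\ep(\omega)<\lambda'<\lambda$. Let $Z'$ be the space of $f\in Z_0$ for which
\[
\|f\|'=\sup_{N\ge0}e^{-\lambda'N}\|\LL_{0\to N}f\|
\]
is finite. Then $Z'$ has an algebraic complement $V$ in $Z_0$ with $\dim V<D$. Indeed, otherwise $Z_0$ would contain a $D$-dimensional space whose non-zero elements all have growth rate at least $\lambda'$.

The space $(Z',\|\cdot\|')$ is complete. By the open mapping theorem, there is a constant $C_\omega$ such that every $f\in Z_0$ can be written as $f'+f''$, with $f''\in V$ and $\|f'\|'\le C_\omega\|f\|$. Since $\dim V<D$, some non-zero $\varphi\in H_N$ annihilates $\LL_{0\to N}V$. For this $\varphi$, the left side of \eqref{eq:forward} is at most $CC_\omega e^{\lambda'N}\|\varphi\|_\infty$. This is a contradiction for large $N$.

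Hence $\lambda_{D+2}^\ep\ge-\log2+\Gamma-C/k$ almost surely. Together with Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:random}.\qed

\end{document}
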